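\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathbf i}

\begin{document}

\keywords{Locally nilpotent groups, weak maximal condition, locally finite groups, graph products}
\subjclass{20F19, 20E15, 20F50}

\title[The weak maximal condition for normal subgroups]{On locally nilpotent groups with the weak maximal condition for normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that there are continuum many locally nilpotent groups with trivial center which satisfy the weak maximal condition for normal subgroups. This answers a question of Kurdachenko from the Kourovka Notebook.
\end{abstract}
\maketitle

\section{Introduction}

A group satisfies the weak maximal condition for normal subgroups if it has no infinite chain $N_1<N_2<\dots$ of normal subgroups in which all indices $|N_{i+1}:N_i|$ are infinite. The weak minimal condition is defined dually. Chain conditions of this kind go back to Baer \cite{ba} and Zaitsev \cite{za}. In a locally nilpotent group the ordinary chain conditions for normal subgroups are very restrictive: the maximal condition makes the group finitely generated and nilpotent, and the minimal condition makes it a hypercentral Chernikov group (see \cite{ro}).

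Locally nilpotent groups with the weak chain conditions for normal subgroups were studied by Kurdachenko \cite{ku1,ku2}. Under either condition, such a group is Chernikov if it is periodic, and nilpotent and minimax if it is torsion-free. Under the weak minimal condition it is always hypercentral. For the weak maximal condition the case of mixed groups was left open, and Kurdachenko asked whether there exist locally nilpotent groups with trivial center satisfying the weak maximal condition for normal subgroups \cite[Problem 8.29]{kou}. As far as we know, the question has remained unanswered.

In this article we show that such groups exist. For every prime $p$ we find a locally nilpotent group $G=S\rtimes\Z$, with $S$ a locally finite $p$-group, which satisfies the weak maximal condition for normal subgroups and has no nontrivial abelian normal subgroups at all (Theorem \ref{main}). In particular, $G$ is neither hypercentral nor soluble. Replacing $\Z$ by $\Z^2$, we obtain continuum many non-isomorphic examples (Theorem \ref{many}).

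The group $S$ is a quotient of a direct limit $T$ of graph products of groups of order $p$, taken over cycles of length $p^k$. The defining relations of $T$ keep its lower central factors small, and this is what eventually gives the chain condition. The difficulty is to make $T$ locally finite without making it nilpotent. We do so by a tower of semidirect products, each step of which makes one more finitely generated subgroup finite while retaining a normal subgroup of the same kind as $T$. The step rests on a comparison of Hilbert series, somewhat in the spirit of Golod's construction \cite{go}. The facts about independence polynomials and graph products that we need are essentially known. References are given where they appear, and short proofs are included.

\section{Results}

Throughout, $p$ is a fixed prime and $\Z_p$ is the additive group of $p$-adic integers. The terms of the lower central series of a group $G$ are denoted by $\gamma_c(G)$, and long commutators are left-normed. Automorphisms are written on the left. Graphs have no loops or multiple edges, and a set of vertices is identified with the subgraph it induces. We write $N(v)$ for the set consisting of a vertex $v$ and its neighbors. A covering is a surjective homomorphism of graphs which maps the neighbors of each vertex bijectively onto the neighbors of its image.

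For a finite graph $X$ put $I_X(s)=\sum(-s)^{|Y|}$, the sum being over all independent subsets $Y$ of $X$, including the empty one. For every $v\in X$ we have
\begin{equation}\label{rec}
I_X(s)=I_{X\setminus v}(s)-sI_{X\setminus N(v)}(s).
\end{equation}
Call a real number $s\geq0$ admissible for $X$ if $I_Y(s)>0$ for all $Y\subseteq X$. Let $\sigma(X)$ be the least nonnegative number that is not admissible, with $\sigma(\emptyset)=\infty$. Thus $0<\sigma(X)\leq\sigma(Y)$ whenever $Y\subseteq X$, and $\sigma(X)=1/2$ if $X$ is a single edge. Part (a) of the first lemma is well known (see \cite{ss,cs}). Part (b) is an application of the standard recursion for ratios of independence polynomials, as in \cite{ss}.

\begin{lemma}\label{root} Let $X$ be a nonempty finite graph.
\begin{itemize}
\item[(a)] If $X$ is connected, then $I_X(\sigma(X))=0$ and $\sigma(X)<\sigma(Y)$ for every proper subset $Y$ of $X$.
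\item[(b)] If $\pi:\tilde X\to X$ is a covering, then $\sigma(Z)\leq\sigma(X)$ for some finite subset $Z$ of $\tilde X$.
\end{itemize}
\end{lemma}
\begin{proof} Set $s=\sigma(X)$.

(a) By continuity all the numbers $I_Y(s)$ with $Y\subseteq X$ are nonnegative, and one of them is zero. Let $Y$ be any minimal subset with $I_Y(s)=0$. It is nonempty. If $Y\neq X$, some vertex $v\notin Y$ has a neighbor in $Y$. Then \eqref{rec} gives $I_{Y\cup v}(s)=-sI_{Y\setminus N(v)}(s)<0$, which is impossible. Hence $Y=X$, and all numbers in $[0,s]$ are admissible for the proper subsets of $X$.

(b) Suppose that the claim is false, so that $s$ is admissible for every finite subset of $\tilde X$. Let $Y$ be a finite graph such that $s$ is admissible for all its proper subsets. For $v\in Y$ put $r(Y,v)=I_Y(s)/I_{Y\setminus v}(s)$. Let $u_1,\dots,u_m$ be the neighbors of $v$ in $Y$, and let $Y_i=Y\setminus\{v,u_1,\dots,u_{i-1}\}$. Then \eqref{rec} can be written as
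\begin{equation}\label{ratio}
r(Y,v)=1-\frac{s}{r(Y_1,u_1)\cdots r(Y_m,u_m)}.
\end{equation}
For finite subsets of $\tilde X$ all these ratios lie in $(0,1]$.

We prove the following by induction on the size of $Y\subseteq X$: the number $s$ is admissible for $Y$, and $r(Y,v)\geq r(Z,\tilde v)$ whenever $\pi(\tilde v)=v\in Y$ and $Z$ is a finite subset of $\tilde X$ containing all vertices of $\pi^{-1}(Y)$ at distance at most $|Y|$ from $\tilde v$. This is clear for $Y=\emptyset$. In the inductive step, let $\tilde u_i$ be the neighbor of $\tilde v$ lying over $u_i$, and list the neighbors of $\tilde v$ in $Z$ starting with $\tilde u_1,\dots,\tilde u_m$. For $i\leq m$ the set $Z_i=Z\setminus\{\tilde v,\tilde u_1,\dots,\tilde u_{i-1}\}$ contains all vertices of $\pi^{-1}(Y_i)$ at distance at most $|Y_i|$ from $\tilde u_i$. By induction, $r(Y_i,u_i)\geq r(Z_i,\tilde u_i)$. The other neighbors of $\tilde v$ contribute factors from $(0,1]$ to the denominator in \eqref{ratio}. Therefore $r(Y,v)\geq r(Z,\tilde v)>0$, and in particular $I_Y(s)>0$. This completes the induction. For $Y=X$ it contradicts the choice of $s$.
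\end{proof}

Let $W(X)$ be the group generated by the vertices of a finite graph $X$, with the defining relations $x^p=1$ for all $x\in X$ and $[x,y]=1$ for all \emph{non-adjacent} $x,y\in X$. The group algebra $\F_p[W(X)]$ is presented by the generators $x-1$ and the relations saying that $(x-1)^p=0$ and that non-adjacent generators commute. It is therefore graded, with each $x-1$ of degree one. If $\omega$ is the augmentation ideal, then $\omega^n$ is the sum of the components of degree at least $n$. Put
$$h_X(z)=\sum_{n\geq0}\dim(\omega^n/\omega^{n+1})z^n,\qquad s(z)=1-\frac1{1+z+\dots+z^{p-1}}.$$
The next lemma is a form of the formulas of Cartier and Foata \cite{cf} and Chiswell \cite{ch}.

\begin{lemma}\label{hilb} We have $h_X(z)I_X(s(z))=1$.
\end{lemma}
\begin{proof} An expression $x_1^{e_1}\cdots x_r^{e_r}$, with $x_i\in X$ and $1\leq e_i<p$, is reduced if any two occurrences of the same vertex are separated by a neighbor of that vertex. By the normal form theorem for graph products \cite{gr}, every $g\in W(X)$ has a reduced expression, and it is unique up to interchanging consecutive commuting factors. Call $|g|=e_1+\dots+e_r$ the weight of $g$. The element $(x_1-1)^{e_1}\cdots(x_r-1)^{e_r}$ is homogeneous of degree $|g|$, and it equals $g$ plus a linear combination of group elements of smaller weight. So these elements form a basis of the group algebra, and $h_X(z)=\sum_gz^{|g|}$.

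Let $J(g)$ be the set of vertices that occur in the last place of some reduced expression for $g$. This set is independent, and it is empty only for $g=1$. Fix an independent set $Y$. Every $g$ is uniquely a product $g'u$ with $J(g')\cap Y=\emptyset$ and $u\in\langle Y\rangle\cong(\Z/p\Z)^{|Y|}$. Here $|g|=|g'|+|u|$, and $Y\subseteq J(g)$ precisely when no coordinate of $u$ is trivial. It follows that the sum of $z^{|g|}$ over all $g$ with $Y\subseteq J(g)$ is $s(z)^{|Y|}h_X(z)$. Hence
$$1=\sum_gz^{|g|}\sum_{Y\subseteq J(g)}(-1)^{|Y|}=h_X(z)I_X(s(z)),$$
as required.
\end{proof}

Let $K_n$ be the set of all $g\in W(X)$ with $g-1\in\omega^n$. This is a characteristic subgroup, and $W(X)/K_n$ is a finite $p$-group because it embeds in $1+\omega/\omega^n$. We say that a subgroup of $W(X)$ is small if it is a homomorphic image of $W(Y)$ for some finite graph $Y$ with $\sigma(Y)>\sigma(X)$.

\begin{lemma}\label{small} Let $X$ be a finite connected graph with at least three vertices. Let $\Sigma\subseteq W(X)$ be the union of finitely many products $H_1H_2H_3$ of three small subgroups. Then for all sufficiently large $n$ the image of $\Sigma$ in $W(X)/K_n$ is a proper subset.
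\end{lemma}
\begin{proof} Since $X$ properly contains an edge, Lemma \ref{root}(a) gives $\sigma(X)<1/2$. The function $s(z)$ increases on $[0,1]$ from $0$ to $1-1/p$. So there is $z_0\in(0,1)$ with $s(z_0)=\sigma(X)$. As $I_X(s(z_0))=0$, Lemma \ref{hilb} shows that the series $h_X$ diverges at $z_0$. On the other hand, if $\sigma(Y)>\sigma(X)$, then $h_Y$ is a rational function without poles in $[0,z_0]$. Its coefficients are nonnegative, so by Pringsheim's theorem it converges at $z_0$.

Assume that the lemma is false. The subgroups $K_n$ decrease, so $\Sigma$ maps onto $W(X)/K_n$ for every $n$. Hence $\Sigma$ spans $\F_p[W(X)]$ modulo $\omega^n$ for every $n$. Consider one of the products $H_1H_2H_3$, where $H_i=f_i(W(Y_i))$ and $\sigma(Y_i)>\sigma(X)$. Its linear span is spanned by the elements $f_1(b_1)f_2(b_2)f_3(b_3)$, where $b_i$ runs over a homogeneous basis of $\F_p[W(Y_i)]$. Such an element lies in $\omega^n$ if the sum of the degrees of the $b_i$ is at least $n$. Counting dimensions, we obtain the coefficientwise inequality
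$$\frac{h_X(z)}{1-z}\leq\sum\frac{h_{Y_1}(z)h_{Y_2}(z)h_{Y_3}(z)}{1-z},$$
with one summand for each of the products forming $\Sigma$. At $z_0$ the right-hand side converges and the left-hand side diverges, a contradiction.
\end{proof}

We now describe the groups to which these lemmas will be applied. A pattern is a nonempty finite set $D$ with a binary relation $\to$ such that for any $d,d''\in D$ there is $d'\in D$ with $d\to d'\to d''$. Given a pattern $D$, let $\tilde X$ be the graph on $\Z\times D$ whose edges join $(i,d)$ to $(i+1,d')$ whenever $d\to d'$. We call $i$ the level of $(i,d)$. For $k\geq2$ let $X_k$ be the graph on $(\Z/p^k\Z)\times D$ defined by the same rule. The natural map $\tilde X\to X_k$ is a covering.

Denote the generators of $W(X_k)$ by $x_k(i,d)$, where $i$ is read modulo $p^k$. For $n\geq k$ the formula
\begin{equation}\label{split}
x_k(i,d)=\prod_{j=0}^{p^{n-k}-1}x_n(i+jp^k,d)
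\end{equation}
defines a homomorphism $W(X_k)\to W(X_n)$. Indeed, the factors on the right commute, and non-adjacent vertices of $X_k$ have non-adjacent preimages in $X_n$. Let $T(D)$ be the direct limit of the groups $W(X_k)$. We keep the notation $x_k(i,d)$ in $T(D)$ and write $C_k$ for the image of $W(X_k)$. Thus $T(D)$ is the union of the finitely generated groups $C_2\leq C_3\leq\dots$.

Let $X[m]$ be the part of $\tilde X$ on the levels $1,\dots,m$. It is connected for $m\geq3$. To see this, note that every vertex of level $1$ has a common neighbor with every vertex of level $3$, and that every vertex of level $i>1$ has a neighbor of level $i-1$. There is an epimorphism
$$\eta_m:T(D)\to W(X[m]),\qquad x_k(i,d)\mapsto\prod_{1\leq j\leq m,\ j\equiv i\ (p^k)}(j,d).$$
Since $X[2]$ contains an edge, $T(D)$ maps onto the free product of two groups of order $p$. In particular, $T(D)$ is never nilpotent.

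A level automorphism of $D$ is a sequence $\theta=(\theta_i)_{i\in\Z}$ of permutations of $D$, periodic with period a power of $p$, such that $d\to d'$ is equivalent to $\theta_id\to\theta_{i+1}d'$ for every $i$. The level automorphisms form a group. It acts on $T(D)$ by the rule $x_k(i,d)\mapsto x_k(i,\theta_id)$, applied whenever $p^k$ is a period of $\theta$. Let us call a group standard if it has the form $T(D)\rtimes E$, where $D$ is a pattern and $E$ is a locally finite $p$-group acting through a homomorphism to the group of level automorphisms. The following lemma is the main step of the construction. The action used in its proof is modeled on the familiar decompositions of Coxeter groups as semidirect products (see \cite{bd}).

\begin{lemma}\label{step} Let $F$ be a finitely generated subgroup of a standard group $\Gamma$. There is an epimorphism of $\Gamma$ onto a standard group under which the image of $F$ is a finite $p$-group.
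\end{lemma}
\begin{proof} Write $\Gamma=T(D)\rtimes E$. We have $F\leq C_kE_0$ for some $k\geq2$ and some finite subgroup $E_0$ of $E$ normalizing $C_k$. It is therefore enough to make the image of $C_k$ a finite $p$-group.

By Lemma \ref{root}(b) there is a finite set $Z\subseteq\tilde X$ with $\sigma(Z)\leq\sigma(X_k)$. Choose $q=p^a$, with $a\geq k$, so large that $X=X[q-1]$ properly contains a translate of $Z$. The graph $X$ is connected, so $\sigma(X)<\sigma(X_k)$ by Lemma \ref{root}(a). Hence $H=\eta_{q-1}(C_k)$ is a small subgroup of $W(X)$, and so is $\alpha(H)$ for every automorphism $\alpha$ of the graph $X$. For $d\in D$ put
\begin{align*}
L_d&=\langle X\setminus\{(1,d')\mid d\to d'\}\rangle,\\
R_d&=\langle X\setminus\{(q-1,d')\mid d'\to d\}\rangle.
\end{align*}
These subgroups are generated by proper subsets of $X$, so they are small as well. By Lemma \ref{small} we can choose a finite $p$-group $Q=W(X)/K_m$ in which each of the sets
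$$\Omega_{d,d'}=\bigcup_{\alpha\in\mathrm{Aut}(X)}L_d\,\alpha(H)\,R_{d'}\qquad(d,d'\in D)$$
has a proper image. From now on $H$, $L_d$, $R_d$ and $\Omega_{d,d'}$ denote the images in $Q$. Note that $\mathrm{Aut}(X)$ acts on $Q$ and that $H\subseteq\Omega_{d,d'}$.

\smallskip
\emph{The new standard group.} Let $D'$ be the set of all triples $(uR_d,d,vL_d)$ with $d\in D$ and $u,v\in Q$. Declare that
$$(uR_d,d,vL_d)\to(u'R_{d'},d',v'L_{d'})\quad\text{if and only if}\quad v^{-1}u'\notin\Omega_{d,d'}.$$
This does not depend on the coset representatives. Moreover, $D'$ is a pattern. Indeed, suppose that $(uR_d,d,vL_d)$ and $(u''R_{d''},d'',v''L_{d''})$ are given. Take any $d'\in D$, and then choose $u',v'\in Q$ with $v^{-1}u'\notin\Omega_{d,d'}$ and $(v')^{-1}u''\notin\Omega_{d',d''}$.

Let $P$ be the group of all functions $\Z\to Q$ that are periodic with period a power of $p$. It is a locally finite $p$-group. To $f\in P$ we assign the sequence of permutations
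$$f_j:(uR_d,d,vL_d)\mapsto(f(j-1)uR_d,\,d,\,f(j)vL_d)\qquad(j\in\Z).$$
This is a level automorphism of $D'$, since $(f(j)v)^{-1}f(j)u'=v^{-1}u'$.

Next, let an element of $E$ act on $D$ as the level automorphism $\theta$. For $j\in\Z$ the map $\theta^{(j)}:(i,d)\mapsto(i,\theta_{jq+i}d)$ is an automorphism of $X$, and so it induces an automorphism of $Q$. From the definitions we have
$$\theta^{(j)}(L_d)=L_{\theta_{jq}d},\qquad\theta^{(j-1)}(R_d)=R_{\theta_{jq}d}.$$
Consequently $\theta^{(j)}$ maps $\Omega_{d,d'}$ onto $\Omega_{\theta_{jq}d,\,\theta_{(j+1)q}d'}$. It follows that
$$\theta'_j:(uR_d,d,vL_d)\mapsto(\theta^{(j-1)}(uR_d),\,\theta_{jq}d,\,\theta^{(j)}(vL_d))\qquad(j\in\Z)$$
is a level automorphism of $D'$. Let $E$ act on $P$ by $(\theta f)(j)=\theta^{(j)}(f(j))$. Then $\theta'_jf_j=(\theta f)_j\theta'_j$, so the locally finite $p$-group $P\rtimes E$ acts by level automorphisms of $D'$. We obtain a standard group
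$$\Gamma'=T(D')\rtimes(P\rtimes E).$$

\emph{The epimorphism.} Denote the generators of $T(D')$ by $x'_n(j,y)$, where $y\in D'$. For $g\in Q$ let $\delta_n(j,g)\in P$ be the function equal to $g$ on $j+p^n\Z$ and to $1$ elsewhere. For $n\geq2$ define
\begin{align*}
\varphi(x_{a+n}(jq+i,d))&=\delta_n(j,(i,d))\qquad(1\leq i\leq q-1),\\
\varphi(x_{a+n}(jq,d))&=x'_n(j,(R_d,d,L_d)).
\end{align*}
We check the relations of $W(X_{a+n})$. All the images have order dividing $p$. Two non-adjacent generators of the first kind have commuting images, because either the two functions have disjoint supports or their values commute in $Q$. Any two generators of the second kind have commuting images, because $1\in\Omega_{d,d'}$. Finally, a function $f$ of period $p^n$ commutes with $x'_n(j,(R_d,d,L_d))$ as soon as $f(j-1)\in R_d$ and $f(j)\in L_d$. By the definition of $R_d$ and $L_d$, this holds when $f$ is the image of a generator of the first kind not adjacent to $(jq,d)$.

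The formulas are compatible with \eqref{split}, so they define a homomorphism $\varphi:T(D)\to T(D')\rtimes P$. Its image contains $P$. It then contains every $x'_n(j,y)$, since for $y=(uR_d,d,vL_d)$ this element is the conjugate of $x'_n(j,(R_d,d,L_d))$ by $\delta_n(j-1,u)\delta_n(j,v)$. Thus $\varphi$ is surjective. Comparing the formulas for $\varphi$ with those for $\theta'$ and $\theta f$, we see that $\varphi$ commutes with the action of $E$. Hence it extends to an epimorphism $\Gamma\to\Gamma'$ which is the identity on $E$.

\smallskip
\emph{The image of $C_k$.} Identify $H$ with a group of constant functions in $P$. Let $B$ be the subgroup generated by the finitely many elements
$$x'_2(j,(hR_d,d,hL_d))\qquad(j\in\Z/p^2\Z,\ d\in D,\ h\in H).$$
It is normalized by $H$. For $h,h'\in H$ we have $h^{-1}h'\in\Omega_{d,d'}$, so the generators of $B$ commute. Therefore $BH$ is a finite $p$-group.

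Expand $x_k(i,d)$ by \eqref{split} with $n=a+2$. The factors whose level is divisible by $q$ are mapped into $B$. Since $p^k$ divides $q$, the product of the remaining factors is mapped to the constant function whose value is the image of $\eta_{q-1}(x_k(i,d))$ in $Q$. This function belongs to $H$. Thus $\varphi(C_k)\leq BH$, and the proof is complete.
\end{proof}

From now on let $T=T(D)$, where $D=\{d\}$ and $d\to d$. In this case $X_k$ is a cycle of length $p^k$, and we write $x_k(i)$ for $x_k(i,d)$. The group $\Z_p$ acts on $T$, an element $\tau$ acting as the automorphism $t^\tau:x_k(i)\mapsto x_k(i+\tau)$. Each $C_k$ is preserved by this action and is centralized by $p^k\Z_p$. Hence a subgroup preserved by $t=t^1$ is preserved by all of $\Z_p$. Such subgroups, in $T$ or in its quotients, will be called invariant.

Let $A$ be the additive group of locally constant functions $\Z_p\to\F_p$, and let $e_k(i)\in A$ be the characteristic function of $i+p^k\Z_p$. We let $\Z_p$ act on $A$ by $t^\tau e_k(i)=e_k(i+\tau)$.

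\begin{lemma}\label{module} Every proper invariant subgroup of $A$ is finite, and $(t^\tau-1)A=A$ for every nonzero $\tau\in\Z_p$.
\end{lemma}
\begin{proof} The span $A_n$ of the functions $e_n(i)$ is isomorphic to $\F_p[t]/(t-1)^{p^n}$, so its submodules form a chain. Consequently an invariant subgroup of $A$ that is not contained in $A_k$ contains $A_k$. This proves the first claim. If $p^k$ is the largest power of $p$ dividing $\tau$ and $n>k$, then $(t^\tau-1)A_n=(t-1)^{p^k}A_n$. This submodule has dimension $p^n-p^k\geq p^{n-1}$, and so it contains $A_{n-1}$.
\end{proof}

\begin{lemma}\label{lcs} The group $T$ has the following properties.
\begin{itemize}
\item[(a)] Each factor $\gamma_c(T)/\gamma_{c+1}(T)$ is a $\Z_p$-equivariant image of a direct sum of finitely many copies of $A$.
\item[(b)] If $p^k\geq c+2$, then the normal closure of $\gamma_c(C_k)$ in $T$ contains $\gamma_{c+1}(T)$.
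\item[(c)] If $N$ is the union of a chain of normal subgroups $N_\lambda$ and $T/N$ is nilpotent, then $T/N_\lambda$ is nilpotent for some $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof} Call a sequence of integers $\ii=(i_1,\dots,i_c)$ connected if each term after the first differs by at most $1$ from an earlier term. Any two terms then differ by at most $c-1$. Put $w_n(\ii)=[x_n(i_1),\dots,x_n(i_c)]$, and let $\ii+j$ be obtained by adding $j$ to every term. A generator of $C_n$ commutes with all the other generators except its two neighbors. So a nontrivial commutator of weight $c$ in the generators of $C_n$ equals $w_n(\ii)$ for some connected $\ii$.

Let $\ii$ be connected, $p^k\geq c+1$ and $n\geq k$. The subgroups $\langle x_n(i_1+jp^k),\dots,x_n(i_c+jp^k)\rangle$, for $0\leq j<p^{n-k}$, centralize each other. Therefore \eqref{split} gives
\begin{equation}\label{comm}
w_k(\ii)=\prod_{j=0}^{p^{n-k}-1}w_n(\ii+jp^k).
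\end{equation}

(a) The factor has exponent dividing $p$, because $T$ is generated by elements of order $p$. By \eqref{comm}, for each connected $\ii$ the rule $e_n(j)\mapsto w_n(\ii+j)$, applied for all large $n$, defines an equivariant homomorphism $A\to\gamma_c(T)/\gamma_{c+1}(T)$. There are finitely many connected sequences of length $c$ with $i_1=0$, and the images of the corresponding homomorphisms generate the factor.

(b) Let $n\geq k$, and let $(\ii,i)$ be a connected sequence of length $c+1$. Since $p^k\geq c+2$, the element $x_n(i)$ commutes with all factors in \eqref{comm} for which $j\neq0$. Hence
$$[w_n(\ii),x_n(i)]=[w_k(\ii),x_n(i)].$$
The right-hand side lies in the normal closure of $\gamma_c(C_k)$. So this normal closure contains $\gamma_{c+1}(C_n)$ for every $n\geq k$.

(c) Suppose that $\gamma_c(T)\leq N$, and choose $k\geq2$ with $p^k\geq c+2$. The finitely many commutators of weight $c$ in the generators of $C_k$ belong to a single $N_\lambda$. Then $\gamma_c(C_k)\leq N_\lambda$, and (b) applies.
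\end{proof}

\begin{theorem}\label{pgroup} The group $T$ has an invariant normal subgroup $M$ such that $S=T/M$ is a non-nilpotent locally finite $p$-group, while $S/N$ is nilpotent for every nontrivial invariant normal subgroup $N$ of $S$.
\end{theorem}
\begin{proof} The group $\Gamma_1=T$ is standard. Repeated use of Lemma \ref{step} gives epimorphisms of standard groups $\Gamma_1\to\Gamma_2\to\Gamma_3\to\dots$ such that for $k\geq2$ the image of $C_k\leq T$ in $\Gamma_k$ is a finite $p$-group. Let $K$ be the union of the kernels of the maps $T\to\Gamma_k$. No standard group is nilpotent, so by Lemma \ref{lcs}(c) the group $T/K$ is not nilpotent.

Let $M_0$ be the intersection of the subgroups $t^\tau(K)$, where $\tau\in\Z_p$. Then $C_k\cap M_0$ is the intersection of the subgroups $t^i(C_k\cap K)$ with $0\leq i<p^k$. Each of them is normal and has $p$-power index in $C_k$. Thus $T/M_0$ is a locally finite $p$-group, and it is not nilpotent. By Lemma \ref{lcs}(c) and Zorn's lemma, there is an invariant normal subgroup $M\geq M_0$ which is maximal subject to $T/M$ being non-nilpotent. It has the required properties.
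\end{proof}

Let $S$ be as in Theorem \ref{pgroup}, and write $S_k$ for the image of $C_k$ in $S$. Let $\Lambda$ be any finitely generated subgroup of $\Z_p$ containing $1$, for instance $\Lambda=\Z$, and set $G_\Lambda=S\rtimes\Lambda$.

\begin{theorem}\label{main} The group $G_\Lambda$ is locally nilpotent, has trivial center and satisfies the weak maximal condition for normal subgroups. Moreover, it has no nontrivial abelian normal subgroups, and all its proper quotients are soluble.
\end{theorem}
\begin{proof} The group $G=G_\Lambda$ is the ascending union of the subgroups $S_k\rtimes\Lambda$. In such a subgroup $\Lambda\cap p^k\Z_p$ is central, and the quotient by it is a finite $p$-group. Hence $G$ is locally nilpotent.

We have $Z(S)=1$, since otherwise $S/Z(S)$, and with it $S$, would be nilpotent. Let us also show that $S\neq S'$. Let $U$ be the normal closure of $S_2$ in $S$. By Lemma \ref{lcs}(b), with $c=1$, we have $S'\leq U$. If $S=S'$, then $S=U$ and $S_2\leq[U,S]$. Only finitely many elements are needed to express this inclusion. So there is a finite subgroup $V\geq S_2$ such that the normal closure $U_0$ of $S_2$ in $V$ satisfies $U_0=[U_0,V]$. As $V$ is nilpotent, $U_0=1$. This gives $S=U=1$, a contradiction.

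By Lemmas \ref{module} and \ref{lcs}(a), the map $t^\tau-1$ is surjective on the nontrivial group $S/S'$ whenever $\tau\neq0$. Thus $\Lambda$ acts faithfully on $S/S'$, and so $C_G(S)=Z(S)=1$. In particular, $Z(G)=1$. It also follows that a nontrivial normal subgroup of $G$ meets $S$ nontrivially. The intersection is invariant, because $1\in\Lambda$. Therefore
\begin{equation}\label{contain}
\text{every nontrivial normal subgroup of $G$ contains some $\gamma_c(S)$.}
\end{equation}
This shows that all proper quotients of $G$ are soluble.

Let $N_1<N_2<\dots$ be an infinite chain of normal subgroups of $G$. Omitting the first term if necessary, we may assume by \eqref{contain} that $\gamma_c(S)\leq N_1$. By Lemma \ref{lcs}(a) there is a finite series
$$\gamma_c(S)=V_0\leq V_1\leq\dots\leq V_m=G$$
of normal subgroups of $G$ in which each factor is either an equivariant image of $A$ or infinite cyclic. In a factor of the first type all proper $G$-invariant subgroups are finite, by Lemma \ref{module}. In a factor of the second type all nontrivial subgroups have finite index. So for each $j$ the ascending chain of subgroups $N_{ij}=(N_i\cap V_j)V_{j-1}$, $i=1,2,\dots$, has at most one step of infinite index. Since
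$$|N_{i+1}:N_i|=\prod_{j=1}^m|N_{i+1,j}:N_{ij}|,$$
at most $m$ of the indices $|N_{i+1}:N_i|$ are infinite. This proves the weak maximal condition.

Finally, suppose that $G$ has a nontrivial abelian normal subgroup $B$. We may assume that $B\leq S$. The subgroup $C=C_S(B)$ is normal in $G$, contains $B$, and differs from $S$ because $Z(S)=1$. So $S/C$ is a nontrivial nilpotent group. Its center has a nontrivial finite invariant subgroup, on which $\Z_p$ acts through a finite $p$-group. Hence there is $z\in S\setminus C$ whose image is central in $G/C$. The map $b\mapsto[b,z]$ is then a nontrivial endomorphism of $B$ commuting with the action of $G$. Its kernel $C_B(z)$ is nontrivial, since $S$ is a locally finite $p$-group. By \eqref{contain}, $S$ acts nilpotently on $B/C_B(z)$, and hence on the isomorphic $G$-module $[B,z]\neq1$. This contradicts $Z(S)=1$.
\end{proof}

Varying $\Lambda$, we obtain as many examples as there can be among countable groups.

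\begin{theorem}\label{many} For each prime $p$ the groups $G_\Lambda$ with $\Lambda=\Z+\Z\tau$, where $\tau\in\Z_p\setminus\mathbb Q$, fall into continuum many isomorphism classes.
\end{theorem}
\begin{proof} Let $\Lambda=\Z+\Z\tau$ and $\Lambda'=\Z+\Z\tau'$. In both groups $S$ is the set of elements of finite order. So an isomorphism $G_\Lambda\to G_{\Lambda'}$ induces an isomorphism $f:\Lambda\to\Lambda'$ which takes centralizers of elements of $S/S'$ to centralizers of elements of $S/S'$. Each such centralizer in $\Lambda$ has the form $\Lambda\cap p^k\Z_p$ and has index $p^k$, and similarly for $\Lambda'$. Infinitely many values of $k$ occur, because $\Lambda$ acts faithfully on $S/S'$. For these $k$ we have $f(\Lambda\cap p^k\Z_p)\leq p^k\Z_p$. Choosing an integer congruent to $\tau$ modulo $p^k$, we get $f(\tau)\equiv\tau f(1)\pmod{p^k}$. Hence $\tau=f(\tau)/f(1)$ lies in the field $\mathbb Q(\tau')$. Thus each isomorphism class arises from only countably many $\tau$.
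\end{proof}

\end{document}
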